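\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
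\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Strong approximation on Poncelet surfaces]{Strong approximation for Fermat near misses and Poncelet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong approximation, away from a sparse set of primes, for integral points on a class of log K3 surfaces with smooth boundary. They are affine del Pezzo surfaces of degree $4$ satisfying Poncelet's closure condition. Their automorphism groups are finite, and we work instead with \'etale endomorphisms. As an application, for almost all primes $p$, every solution of $x^4+4y^4-w^2\equiv 1 \bmod p$ with $(x,y)\not\equiv(0,0)$ lifts to an integer solution.
\end{abstract}

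\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fermat near misses}
When does a solution of a congruence come from a solution in integers? For the equation
$$x^3+y^3+z^3=n$$
this question was taken up by Heath-Brown \cite{HB}, who found restrictions arising from cubic reciprocity. These were later interpreted as a Brauer--Manin obstruction \cite{CTW}. Such restrictions concern only finitely many primes, and one expects that at the remaining primes every local solution can be approximated by integer ones.

The difficulty is geometric. The surface is the complement of a \emph{smooth} anticanonical curve in a del Pezzo surface, and so is a log K3 surface with very few automorphisms. For surfaces of this kind the strongest positive results have been Zariski density \cite{Beu,HT} and the integral Hilbert property, that is, non-thinness of the integral points. Coccia \cite{Coc19} proved the latter for sums of three cubes when $n$ is a cube. Alessandr\`i and Loughran \cite{AL} proved it for various ``Fermat near misses'' $x^4+y^4-w^2=n$. These results say nothing about which residue classes actually occur.

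In this paper we obtain strong approximation theorems for such surfaces, which as far as we know are the first. We begin with the near miss attached to $x^4+4y^4=w^2$. Call a set of primes \emph{sparse} if it has $O_\eps(B^\eps)$ elements up to $B$, for every $\eps>0$.

\begin{theorem}\label{thm:Fermat}
There is a sparse set of primes $\cE$ with the following property. Let $q$ have no prime factor in $\cE$, and let $(x,y,w)$ be a solution modulo $q$ of
\begin{equation}\label{eq:Fermat}
x^4+4y^4-w^2=1.
\end{equation}
Then $(x,y,w)$ is the reduction of an integer solution in each of the following cases.
\begin{enumerate}
\item $q$ is a power of a prime $p$ and $(x,y)\not\equiv(0,0)\bmod p$.
\item $(x^2-2xy+2y^2)\big((x^2+2y^2)^2-2\big)$ is coprime to $q$.
\item Every prime factor of $q$ is congruent to $3$ modulo $8$.
\end{enumerate}
\end{theorem}

This applies to all the surfaces of \cite{AL} after a small extension of the ground field.

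\begin{corollary}\label{cor:Fermat}
Let $n\neq 0$ be an integer and $k=\Q(\sqrt2,\sqrt[4]{n})$. For a set of primes $\mathfrak p$ of $k$ of density one, every solution of $x^4+y^4-w^2=n$ modulo a power of $\mathfrak p$ with $(x,y)\not\equiv(0,0)\bmod\mathfrak p$ lifts to a solution in $\O_k$.
\end{corollary}

\subsection{Poncelet surfaces}
For closely related surfaces no residue class needs to be excluded.

\begin{theorem}\label{thm:explicit}
Let $\kappa\neq3$ be an integer and consider the surface
$$H_\kappa:\quad xw=yz,\quad w^2+x(y+z)=1+\kappa xw\quad\subset\mathbb A^4.$$
\begin{enumerate}
\item There is a sparse set $\cE$ such that $H_\kappa(\Z)$ is dense in $\prod_{p\notin\cE}H_\kappa(\Z_p)$.
\item The closure of $H_\kappa(\Z)$ in the product $\prod_pH_\kappa(\Z_p)$ over all primes has positive measure.
\end{enumerate}
\end{theorem}

Here each $H_\kappa(\Z_p)$ carries the probability measure attached to a gauge form. Both theorems come from the following geometry. Let $f(\bs,\bt)$ be a form of bidegree $(2,2)$ in $\bs=(s_1,s_2)$ and $\bt=(t_1,t_2)$, defining a smooth curve $D\subset\P^1\times\P^1$. We regard $f$ as a quadratic form in the entries $u_{ij}=s_it_j$ of the matrix $\bs\otimes\bt$, and put
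\begin{equation}\label{eq:U}
U:\quad u_{11}u_{22}=u_{12}u_{21},\quad f=1\quad\subset\mathbb A^4.
\end{equation}
The closure $X\subset\P^4$ of $U$ is the double cover of $\P^1\times\P^1$ branched along $D$. It is a del Pezzo surface of degree $4$, and $U$ is the complement of the smooth anticanonical curve $D$. Sending $\bs\otimes\bt$ to $[\bs]$ or to $[\bt]$ gives two conic bundles $\pi_1,\pi_2:X\to\P^1$.

\begin{definition}
We call $U$ a \emph{Poncelet surface} of \emph{period} $h$ if the line bundle $\cL=\O(1,-1)|_D$ has finite order $h$ in $\Pic D$.
\end{definition}

The product of the involutions of $D$ defined by $\pi_1$ and $\pi_2$ is translation by $\cL^{\pm1}$, so this is the closure condition in Poncelet's porism \cite{GH}. One always has $h\geq2$. Over $\bar\Q$, every elliptic curve is the boundary of a Poncelet surface of each period $h\geq2$.

Our main theorem is as follows. We say that a finite place $v$, with residue characteristic $p_v$, has \emph{degree one} if $k_v=\Q_{p_v}$.

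\begin{theorem}\label{thm:main}
Let $k$ be a number field and $S$ a finite set of places containing the archimedean ones. Let $U$ be a Poncelet surface of period $h$, given by a form $f$ over $\O_{k,S}$. Assume the following.
\begin{enumerate}
\item[(i)] Some fibre of $\pi_1$ contains a line defined over $k$ with an $S$-integral point.
\item[(ii)] The set $S$ is admissible in the sense of Definition \ref{def:admissible}.
\end{enumerate}
Then there is a sparse set $\cE$ and a closed subset $A\subset U$, empty if $h\geq3$ and a union of at most two fibres of $\pi_1$ if $h=2$, with the following properties. Let $\cV$ be any set of places $v\notin S$ of degree one with distinct residue characteristics.
\begin{enumerate}
\item The closure of $U(\O_{k,S})$ in $\prod_{v\in\cV}U(\O_v)$ contains a product $\prod_{v\in\cV}W_v$ of non-empty open sets, where $W_v=(U\setminus A)(\O_v)$ whenever $p_v\notin\cE$.
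\item If $h\geq3$, then this closure has positive measure.
\item If $v\in\cV$ and $p_v\notin\cE$, then $U(\O_{k,S})$ is dense in $U(\O_v)$.
\end{enumerate}
\end{theorem}

For $k=\Q$ one may take for $\cV$ all the primes outside $S$. The two hypotheses are mild. The map $\pi_1$ has four singular fibres, each a pair of lines, and every sufficiently large $S$ is admissible. So both hold for \emph{every} Poncelet surface once $k$ and $S$ are enlarged. Part (1) implies the integral Hilbert property by the usual argument with reductions of thin sets \cite[\S3.6]{Ser}.

\begin{remark}
We expect that $\cE$ can be taken finite, but we do not prove this. Our method also needs a conic bundle over the ground field. It therefore does not reach the conjecture in \cite{AL} that $x^4+y^4-w^2=n$ has infinitely many integer solutions as soon as it has one.
\end{remark}

\subsection{Method of proof and related literature}
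The double fibration method of Corvaja and Zannier \cite{CZ17}, as used in \cite{Coc19,Coc24,AL}, moves an integral point along a conic by a solution of Pell's equation. One has no control over this solution modulo $p$. This does not matter for the Hilbert property, but it prevents approximation. On a Poncelet surface each point determines, by a polynomial formula, a solution of Pell's equation on both conics through it. Translating the point by powers of this solution defines \'etale endomorphisms of $U$. They are not invertible, but many of them are invertible on $U(\Z_p)$.

The surfaces \eqref{eq:U} of period $2$ include those for which Harpaz \cite{Har} proved the existence of integral points, and he also uses that their fibres are $2$-torsion torsors. \'Etale endomorphisms acting by power maps along a $\Gm$-fibration appear in work of Dubouloz and Palka \cite{DP} on the generalised Jacobian conjecture. The link between binary forms and line bundles used in \S\ref{sec:endo} is Gauss composition; see \cite{Wood}.

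Our study of orbits modulo $p$ follows the three stages of the work of Bourgain, Gamburd and Sarnak \cite{BGS} on the Markoff surface. As there, it uses Weil's bound, a bound of Corvaja and Zannier, and lifting to characteristic zero, and it leaves a sparse exceptional set. For the Markoff surface, Chen \cite{Chen} reduced that set to a finite one, Meiri and Puder \cite{MP} treated composite moduli using elements of order $p$, and Jang \cite{Jang} passed from $\F_p$ to $\Z_p$. All of these works depend on an infinite automorphism group, which is possible because the boundary is a triangle.

Two further steps are needed here. We show that a normal subgroup which is invisible at all smaller primes is already transitive at $p$ (Proposition \ref{prop:normal}), and this gives independence between primes. We then use the non-invertible endomorphisms to reach the points with small orbits (Lemma \ref{lem:division}), which spares us from classifying the finite orbits. For obstructions on the surfaces of \cite{AL}, see \cite{AH}.

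\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we collect facts on binary forms and three counting theorems. The endomorphisms are constructed in \S\ref{sec:endo}, and their orbits at one prime are studied in \S\ref{sec:orbits}. We prove Theorem \ref{thm:main} in \S\ref{sec:proof} and deduce the other results in \S\ref{sec:appl}.

\subsection*{Notation}
We write $\bt\wedge\bt'=t_1t_2'-t_2t_1'$. The Euler function and the divisor function are $\varphi$ and $\mathrm d$. Implied constants may depend on $k$, $S$ and $f$. The order of an element of a profinite group is a supernatural number. We view $\Z_\ell$ as the subset of $\widehat\Z$ of elements whose other components vanish.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary quadratic forms}
Let $R$ be a local ring in which $2$ is invertible. Let $q=at_1^2+bt_1t_2+ct_2^2$ be a form whose coefficients generate $R$. Put
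$$\Delta=b^2-4ac,\qquad M=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix},\qquad T_q=\{\alpha+\beta M:\alpha^2-\Delta\beta^2=1\}\subset\SL_2.$$
Direct calculation gives
\begin{equation}\label{eq:M}
M^2=\Delta,\qquad \bt\wedge M\bt=2q(\bt),\qquad q\big((\alpha+\beta M)\bt\big)=(\alpha^2-\Delta\beta^2)q(\bt).
\end{equation}
If $q(\bt)=1$ then $\bt,M\bt$ is a basis, so $T_q$ acts simply transitively on the conic $q=1$. Over $\F_p$ with $\Delta\neq0$, the group $T_q(\F_p)$ is cyclic of order $p-\big(\frac\Delta p\big)$. Over a field with $\Delta=0$, we have $T_q=\{\pm1\}\times\Ga$ and the conic is geometrically a pair of parallel lines.

\begin{lemma}\label{lem:unipotent}
Let $R=\Z_p$ with $p\geq5$ and $p\mid\Delta$. Let $T^+\subset T_q(\Z_p)$ consist of the elements which are unipotent modulo $p$. Then
$$g^{p^r}\equiv1+p^r(g-1)\bmod p^{r+1}\qquad(g\in T^+,\ r\geq1).$$
Moreover $T^+\cong\Z_p$, and its generators are the elements which are non-trivial modulo $p$.
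\end{lemma}
\begin{proof}
As $(g-1)^2\equiv0\bmod p$, the congruence follows from the binomial theorem and induction on $r$. The elements of $T^+$ are parametrised by $\beta\in\Z_p$, and the valuation of $\beta$ gives a filtration with quotients of order $p$. If $g\not\equiv1\bmod p$, the congruence shows that $g^{p^r}$ generates the $r$th quotient.
\end{proof}

\subsection{Points on curves}
Let $T$ be a one-dimensional torus over $\F_p$. A character $\psi$ of $T(\F_p)$ is the trace function of a tame rank one sheaf on $T$, obtained from the Lang isogeny. Geometrically this is a Kummer sheaf $\mathcal K_\theta$ on $\Gm$, where $\theta\in\Q/\Z$ has the same order as $\psi$. For a function $g$ on a curve, the local monodromy of $\mathcal K_\theta(g)=g^*\mathcal K_\theta$ at a point $e$ is $\theta\cdot\mathrm{ord}_e(g)$. We use Weil's bound in the following form \cite{Del}.

\begin{theorem}\label{thm:Weil}
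Let $C$ be a smooth geometrically connected curve over $\F_p$. Let $g_j:C\to T_j$ be morphisms to one-dimensional tori and $\psi_j$ characters of $T_j(\F_p)$, with exponents $\theta_j$. If $\bigotimes_j\mathcal K_{\theta_j}(g_j)$ is geometrically trivial, then $\prod_j\psi_j(g_j)$ is constant on $C(\F_p)$. Otherwise its sum over $C(\F_p)$ is $O(\sqrt p)$, with a constant depending only on the genus and the number of punctures of $C$.
\end{theorem}

\begin{theorem}[{Corvaja--Zannier \cite[Cor.~2]{CZ13}}]\label{thm:CZ}
Let $Y\subset\Gm^2$ be an irreducible curve over $\bar\F_p$ of degree at most $\delta$ which is not a translate of a subtorus. For $m_1,m_2$ prime to $p$ we have
$$\#\big(Y\cap(\mu_{m_1}\times\mu_{m_2})\big)\ll_\delta(m_1m_2)^{1/3}+m_1m_2/p.$$
\end{theorem}

\begin{theorem}[Beukers--Smyth \cite{BS}]\label{thm:BS}
For each $\delta$ there is an integer $R$ with the following property. A curve in $\Gm^2$ over $\mathbb C$ of degree at most $\delta$ with at least $R$ torsion points contains a torsion translate of a one-dimensional subtorus.
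\end{theorem}

\section{Endomorphisms of Poncelet surfaces}\label{sec:endo}

From now until the end of \S\ref{sec:proof}, $U$ is as in Theorem \ref{thm:main}.

\subsection{Units}
For $P=\bs\otimes\bt\in U$, let $T_1(P)$ be the group $T_q$ of the form $q=f(\bs,\cdot)$, acting on $\bt$. Let $T_2(P)$ be that of $f(\cdot,\bt)$, acting on $\bs$. The group $T_i(P)$ depends only on $\pi_i(P)$, and acts simply transitively on the fibre of $\pi_i:U\to\P^1$ through $P$. The discriminants $\Delta_1(\bs)$ and $\Delta_2(\bt)$ are separable quartic forms, whose roots are the branch points of $\pi_1|_D$ and $\pi_2|_D$. We call a fibre \emph{degenerate} if it lies over such a root.

\begin{definition}
A \emph{unit of weight} $N\neq0$ for $\pi_i$ is a $k$-morphism $Z:U\to\SL_2$ such that $Z(P)\in T_i(P)$ and
$$Z(gP)=g^NZ(P)\qquad\text{for all }g\in T_i(P).$$
\end{definition}

\begin{proposition}\label{prop:units}
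Both $\pi_1$ and $\pi_2$ have a unit of weight $2h$.
\end{proposition}
\begin{proof}
By symmetry we treat $\pi_1$. By \eqref{eq:M}, the zeros $\bt'$ of $f(\bs,\cdot)$ are the eigenvectors of $M=M(\bs)$. Writing $M\bt'=\mu\bt'$ identifies $D$ with the double cover $\mu^2=\Delta_1(\bs)$. Regular functions on $V=U\times_{\P^1}D$ are thus locally of the form $\alpha+\beta\mu$ with $\alpha,\beta$ regular on $U$, and we identify them with the matrices $\alpha+\beta M$.

Consider $\sigma=\bt\wedge\bt'$, where $P=\bs\otimes\bt\in U$ and $(\bs,\bt')\in D$. For fixed $P$ it has degree $-1$ in $\bs$ and degree $1$ in $\bt'$, so it is a section of the pull-back of $\cL^{-1}$ to $V$. It vanishes nowhere, because $f(\bs,\bt)=1$ and $f(\bs,\bt')=0$. A trivialisation of $\cL^h$ turns $\sigma^h$ into an invertible function $\xi$ on $V$. Put $Z=\bar\xi/\xi$, where the bar denotes $\mu\mapsto-\mu$. This has norm one. Since $g\bt\wedge\bt'=\bt\wedge g^{-1}\bt'$, we have $\sigma(gP)=g^{-1}\sigma(P)$. Hence $Z(gP)=g^{2h}Z(P)$.
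\end{proof}

\begin{definition}\label{def:admissible}
The set $S$ is \emph{admissible} if $\pi_1$ and $\pi_2$ have units whose traces take values in $\O_v$ on $U(\O_v)$, for every $v\notin S$.
\end{definition}

By Proposition \ref{prop:units}, every sufficiently large $S$ is admissible.

\begin{lemma}\label{lem:normalise}
If $S$ is admissible, there are units $Z_1,Z_2$ for $\pi_1,\pi_2$ of the same weight $N>0$, each the square of a unit, with $Z_i(U(\O_v))\subset\SL_2(\O_v)$ for all $v\notin S$.
\end{lemma}
\begin{proof}
Let $Z$ be a unit with integral trace $\tau$. Choose an integer $c\geq1$ such that the entries of $cZ$ are polynomials over $\O_k$. We have $Z^j=L_j(\tau)Z-L_{j-1}(\tau)$, where $L_j\in\Z[\tau]$ is, up to sign, an off-diagonal entry of the $j$th power of the companion matrix of $t^2-\tau t+1$. If $\#\SL_2(\O_k/c)$ divides $j$, then $c$ divides $L_j(\tau)$, so $Z^j$ is integral. As $Z^j$ is a unit whose weight is $j$ times that of $Z$, suitable even powers will do.
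\end{proof}

We fix such $Z_1,Z_2$ and put $\tau_i=\tr Z_i$. Let $\delta\geq 1$ bound the degrees of $\tau_1,\tau_2$ as polynomials in the $u_{ij}$. Being a square, $Z_i$ is unipotent on the degenerate fibres of $\pi_i$.

\subsection{The endomorphisms}
Let $\Lambda=1+N\widehat\Z$. For $a=1+Nm\in\Lambda$ and $P\in U(\O_v)$ with $v\notin S$, define
$$[a]_iP=Z_i(P)^mP.$$
This makes sense because $\SL_2(\O_v)$ is profinite. We have
$$\pi_i([a]_iP)=\pi_i(P),\qquad Z_i([a]_iP)=Z_i(P)^a,\qquad[a]_i[b]_i=[ab]_i.$$
For $m\in\Z$ the map $[a]_i$ is an \'etale endomorphism of $U$ of degree $|a|$, and it preserves $U(\O_{k,S})$. By continuity, the closure of $U(\O_{k,S})$ in any product of the $U(\O_v)$ is stable under $[a]_i$ for all $a\in\Lambda$.

Let $\Lambda^\times=\Lambda\cap\widehat\Z^\times$, and let $G$ be the free product of two copies of $\Lambda^\times$, acting through the maps $[a]_1$ and $[a]_2$. For a prime $\ell$ put $\Lambda_\ell=\{1+Nm:m\in\Z_\ell\}$ and $\Lambda_\ell^\times=\Lambda_\ell\cap\Lambda^\times$. Then $\Lambda^\times=\prod_\ell\Lambda_\ell^\times$. If $\ell\nmid N$, the $\ell$-component identifies $\Lambda_\ell$ with $\Z_\ell$.

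\begin{lemma}\label{lem:trivial}
Let $a\in\Lambda_\ell$. If the order of $Z_i(P)$ is prime to $\ell$, then $[a]_iP=P$. In particular, if $\ell\geq5$, then $[a]_i$ is the identity on $U(\O_v)$ for all $v\notin S$ of degree one with $p_v<\ell$.
\end{lemma}
\begin{proof}
The first claim is clear. The primes dividing the order of $\SL_2(\Z_p)$ divide $p(p^2-1)$, which gives the second.
\end{proof}

\subsection{Restriction to fibres}
Call a place $v\notin S$ \emph{good} if $v\nmid 2hN$ and $D$, the units and the identities above all have good reduction at $v$. This excludes finitely many places. Let $K$ be $\bar k$, or an algebraic closure of the residue field at a good place. Write $\{i,j\}=\{1,2\}$.

Let $C$ be an irreducible component over $K$ of a fibre of $\pi_i:U\to\P^1$. Its \emph{ends} are the points of its closure on $D$. The matrix $(u_{ij})$ has a simple pole at each end. If the fibre is non-degenerate, there is an isomorphism $z:C\to\Gm$ for which $z^N$ is an eigenvalue of $Z_i$, and the coordinates of $\mathbb A^4$ are linear in $z^{\pm1}$. Hence $\tau_j|_C=F_C(z)$ for a Laurent polynomial $F_C$ with exponents in $[-\delta,\delta]$.

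The map $\pi_j$ is non-constant on $C$. Let $\widetilde C$ be the double cover of $C$ obtained by pulling back $\pi_j|_D$. It is irreducible, since a rational curve cannot dominate $D$. On $\widetilde C$ the group $T_j$ splits, so the eigenvalues of $Z_j$ are functions $\zeta^{\pm1}$ on $\widetilde C$, exchanged by the covering involution.

We need a local description near a point of $\P^1$ which is not a branch point of $\pi_j|_D$. Over the completed local ring there, $f$ is a product $z_+z_-$ of independent linear forms. So $U$ is given by $z_+z_-=1$, and
\begin{equation}\label{eq:local}
\zeta=c\,z_+^N\quad\text{with $c$ invertible on the base.}
\end{equation}
At an end of $C$ above such a point, $z_+$ has a simple zero or a simple pole.

\begin{lemma}\label{lem:fibres}
Let $C$ be as above.
\begin{enumerate}
\item If $\tau_j$ is constant on $C$, then $h=2$, the fibre is non-degenerate, and $Z_j=1$ on $C$. This happens for at most two fibres of $\pi_i$.
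\item If the fibre is non-degenerate and $\tau_j$ is not constant on it, then the curve $F_C(z)=\zeta+\zeta^{-1}$ in $\Gm^2$ is irreducible and is not a translate of a subtorus.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H_1,H_2\in\Pic D$ be the fibre classes. By \eqref{eq:local}, every end $e$ of $C$ is a ramification point of $\pi_j|_D$, so $2e\sim H_j$. If $C$ is a line, then also $2e\sim H_i$, contradicting $h\geq2$. So $C$ has two ends $e,e'$ with $e+e'\sim H_i$. This gives $2H_i\sim2H_j$, that is, $h=2$. There are only four ramification points, so at most two fibres occur.

Write $Z_j=Y^2$ with $Y$ a unit. The eigenvalues of $Y$ are constant on $\widetilde C$ and are exchanged by the involution. Hence they equal $\pm1$, and $Z_j=1$ on $C$.

(2) Here $\zeta\neq\zeta^{-1}$, so $\zeta$ generates the function field of $\widetilde C$ over that of $C$. The curve is therefore irreducible and birational to $\widetilde C$. It dominates $D$, so it is not rational.
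\end{proof}

Let $A_i$ be the union of the fibres of $\pi_i$ on which $\tau_j$ is constant. This condition is constructible, so after discarding finitely many good places the formation of $A_i$ commutes with reduction. The maps $[a]_i$ preserve $A_i$, and the maps $[a]_j$ fix it pointwise. Thus $A_1$ and $A_2$ are $G$-stable. The set $A$ in Theorem \ref{thm:main} will be $A_1$.

\section{Orbits modulo a prime}\label{sec:orbits}

In this section $v$ is a good place of degree one whose residue characteristic $p$ is sufficiently large.

Let $\Gamma\subset U$ be the line in hypothesis (i). The map $\pi_2$ identifies $\Gamma$ with the complement in $\P^1$ of a point $\infty$. The end of $\Gamma$ is a ramification point of $\pi_1|_D$, hence not of $\pi_2|_D$. So $\infty$ is not a branch point of $\pi_2|_D$.

The line $\Gamma$ is a torsor under the unipotent part $\Ga$ of $T_1$, and $Z_1:\Gamma\to\Ga$ is an isomorphism. In this coordinate $[a]_1$ acts on $\Gamma(\F_p)$ as multiplication by $a\bmod p$. Hence $\Lambda_p^\times$ is transitive on
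$$\Gamma^*=\{\gamma\in\Gamma(\F_p):Z_1(\gamma)\neq1\}.$$
We let $\cB_v\subset U(\F_p)$ be the $G$-orbit containing $\Gamma^*$.

If $P\in U(\F_p)$ and $Z_i(P)$ has order $d$, then the orbit of $P$ contains the points
\begin{equation}\label{eq:orbit}
Z_i(P)^mP,\qquad m\in\Z/d,\quad\gcd(1+Nm,d)=1.
\end{equation}
There are at least $\varphi(d)$ of them. On a degenerate fibre $d\in\{1,p\}$, and on any other fibre $d$ divides $p-1$ or $p+1$.

\subsection{Points of large order}
Call a non-degenerate fibre of $\pi_1$ \emph{general} if $\pi_2$ maps neither of its ends to $\infty$ or to a branch point of $\pi_2|_D$. All but $O(1)$ fibres are general.

\begin{proposition}\label{prop:end}
If $P\in U(\F_p)$ lies on a general fibre $C$ of $\pi_1$ and $Z_1(P)$ has order $d\geq p^{3/4}$, then $P\in\cB_v$.
\end{proposition}
\begin{proof}
Remove $O(1)$ points from $\widetilde C$ to get a curve $C^\circ$ with the following property. Each point of $C^\circ(\F_p)$ consists of a point $Q\in C(\F_p)$ on a non-degenerate fibre of $\pi_2$ which contains a point $\gamma\in\Gamma^*$, together with an isomorphism $T_2(Q)\cong\Gm$. Define morphisms $g:C^\circ\to T_1(P)$ and $r,\eta:C^\circ\to\Gm$ by
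$$Q=gP,\qquad Q=r\gamma,\qquad\eta=Z_2(\gamma).$$

We first show that $(g,r,\eta)$ equidistributes. Suppose that
$$\mathcal F=\mathcal K_{\theta_1}(g)\otimes\mathcal K_{\theta_2}(r)\otimes\mathcal K_{\theta_3}(\eta)$$
is geometrically trivial. We read off valuations from \eqref{eq:local}, using $r=z_+(Q)/z_+(\gamma)$. Let $e$ be the end of $C$ at which $g$ vanishes. At the two points above $e$, the valuations of $(g,r,\eta)$ are $(1,1,0)$ and $(1,-1,0)$. At a point above $\infty$ they are $\pm(0,-1,N)$. Hence
$$\theta_1=\theta_2\in\{0,\tfrac12\},\qquad N\theta_3=\theta_2.$$

Suppose that $\theta_1=\theta_2=\frac12$. The map $\widetilde C\to D$ is the quotient by $Q\mapsto-Q$, and is ramified over both points of $D$ above $\pi_2(e)$. The functions $gr$ and $\eta$ descend to $D$, so $\mathcal F$ is the pull-back of $\mathcal F_0=\mathcal K_{1/2}(gr)\otimes\mathcal K_{\theta_3}(\eta)$. On $D$, the function $gr$ has valuations $1$ and $0$ at these two points, so $\mathcal F_0$ is ramified at exactly one of them. But a rank one sheaf trivialised by a double cover is either trivial or the quadratic character of that cover. This is a contradiction.

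Thus $\theta_1=\theta_2=0$ and $N\theta_3=0$. The characters of $\F_p^\times$ for which $\mathcal K_{\theta_3}(\eta)$ is geometrically trivial form a group of order $N_0\mid N$. By Theorem \ref{thm:Weil}, $\eta$ takes its values in one coset $c\,\F_p^{\times N_0}$. Moreover, for any function $\Phi$ on $T_1(P)(\F_p)\times(\F_p^\times)^2$,
\begin{equation}\label{eq:equi}
\sum_{C^\circ(\F_p)}\Phi(g,r,\eta)=\#C^\circ(\F_p)\,\mathbb E(\Phi)+O\big(\sqrt p\,\|\widehat\Phi\|_1\big).
\end{equation}
Here $\mathbb E$ is the average over $T_1(P)(\F_p)\times\F_p^\times\times c\,\F_p^{\times N_0}$, and $\|\widehat\Phi\|_1$ is the sum of the absolute values of the Fourier coefficients.

For a prime $\ell$ write $\ell^{e(\ell)}\,\|\,N$. Let $\Phi$ be the indicator function of the following conditions.
\begin{enumerate}
\item[(a)] $g=Z_1(P)^m$ for some $m$ with $\gcd(1+Nm,d)=1$.
\item[(b)] $r$ is an $N$th power.
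\item[(c)] If $\ell^{e(\ell)+1}\mid p-1$, then $\eta$ is not an $\ell^{e(\ell)+1}$th power.
\item[(d)] If $\ell\mid p-1$ and $\ell\nmid N$, then $r^N\eta$ is not an $\ell$th power.
\end{enumerate}
Condition (a) has probability at least $\varphi(d)/(p+1)$. Conditions (b)--(d) split over the primes $\ell\mid p-1$. The factor at $\ell$ is $(1-1/\ell)^2$ if $\ell\nmid N$. It is at least $\ell^{-e(\ell)}(1-1/\ell)$ if $\ell\mid N$, because $N_0\mid N$. Hence $\mathbb E(\Phi)\geq p^{-1/4-o(1)}$.

On the other hand, $\Phi$ is a product of indicator functions of subgroups and of complements of cosets. These have Fourier norm $1$ and at most $2$, respectively. So $\|\widehat\Phi\|_1\leq\mathrm d(d)\,\mathrm d(p-1)^2=p^{o(1)}$. By \eqref{eq:equi}, some point of $C^\circ(\F_p)$ satisfies (a)--(d).

For this point, $Q$ lies in the orbit of $P$ by (a). By (c), the group generated by $\eta$ contains all $N$th powers, so $r=\eta^{m'}$ by (b). As $r^N\eta=\eta^{1+Nm'}$, condition (d) shows that $1+Nm'$ is prime to $p-1$. By \eqref{eq:orbit}, $Q$ lies in the orbit of $\gamma$.
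\end{proof}

\begin{proposition}\label{prop:middle}
Let $\eps>0$ and let $p$ be large in terms of $\eps$. If $P\in U(\F_p)$ lies outside $A_1\cup A_2$, and $Z_1(P)$ or $Z_2(P)$ has order at least $p^\eps$, then $P\in\cB_v$.
\end{proposition}
\begin{proof}
The whole orbit of $P$ avoids $A_1\cup A_2$. Let $d$ be the largest order taken by $Z_1$ or $Z_2$ on it. We may assume that $Z_i(P)$ has order $d$. Let $C$ be the component through $P$ of its $\pi_i$-fibre. It contains at least $\varphi(d)$ points of the orbit, and $\tau_j|_C$ is non-constant of bounded degree.

Suppose first that $d<p^{9/10}$, so that the fibre is non-degenerate. Each point \eqref{eq:orbit} gives a point of the curve $F_C(z)=\zeta+\zeta^{-1}$ in $\mu_{Nd}\times\mu_{d'}$, for some $d'\mid p^2-1$ with $d'\leq d$. Lemma \ref{lem:fibres} and Theorem \ref{thm:CZ} give
$$\varphi(d)\ll\mathrm d(p^2-1)\big(d^{2/3}+d^2/p\big)\ll p^{o(1)}d^{8/9}.$$
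This is incompatible with $d\geq p^\eps$.

Hence $d\geq p^{9/10}$. The elements of $\SL_2(\F_p)$ of order less than $y$ have $O(y\,\mathrm d(p^2-1))$ distinct traces. So for most of the points \eqref{eq:orbit}, the order of $Z_j$ is at least $p^{4/5}$. Discarding $O(1)$ further points, their $\pi_j$-fibre is non-degenerate, and is general if $j=1$. If $j=1$ we apply Proposition \ref{prop:end}. If $j=2$ we first repeat this step from the new point, with $p^{3/4}$ in place of $p^{4/5}$.
\end{proof}

\begin{corollary}\label{cor:large}
The complement of $\cB_v$ in $U(\F_p)$ has $O(p^{3/2})$ points. For every odd prime $\ell$, there is a point of $\cB_v$ at which $Z_1$ has order prime to $\ell$.
\end{corollary}
\begin{proof}
A non-degenerate fibre of $\pi_1$ has $O(p^{1/2})$ points at which $Z_1$ has order less than $p^{1/4}$. The degenerate fibres and $A_1\cup A_2$ have $O(p)$ points. So the first claim follows from Proposition \ref{prop:middle}. By Hasse's bound for $D$, each of the values $p\pm1$ is the number of points on $p/2+O(\sqrt p)$ fibres. One of these values is prime to $\ell$, and the corresponding fibres must meet $\cB_v$.
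\end{proof}

\subsection{Points of small order}

\begin{proposition}\label{prop:opening}
There is a constant $d_0$ and a sparse set $\cE_0$ with the following property. If $p\notin\cE_0$, then $Z_1$ and $Z_2$ have order at most $d_0$ at every point of $U(\F_p)$ outside $\cB_v\cup A_1\cup A_2$.
\end{proposition}
\begin{proof}
Choose $R>2\delta+1$ so that Theorem \ref{thm:BS} applies to all curves $F(z)=\zeta+\zeta^{-1}$ where $F$ has exponents in $[-\delta,\delta]$. Choose $d_0\geq2$ with $\varphi(d)\geq R$ for $d>d_0$. Let $\cE_0$ be the set of $p$ for which the conclusion fails at some $v$ above $p$.

Fix $\eps\in(0,1)$ and let $p\in\cE_0$ with $p\leq B$. Take an orbit outside $\cB_v\cup A_1\cup A_2$ on which the largest order is $d>d_0$. Apart from $O_\eps(1)$ primes, Proposition \ref{prop:middle} gives $d<p^\eps$. As in its proof, we obtain a non-degenerate fibre $C$ and $R$ points $(z_\nu,\zeta_\nu)$ on the curve $F_C(z)=\zeta+\zeta^{-1}$. The $z_\nu$ are distinct, and all coordinates have order at most $NB^\eps$.

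Fix a prime $\mathfrak P$ of $\bar\Q$ above $p$, and lift these coordinates to roots of unity of the same orders. Consider the matrix with rows
$$\big(z_\nu^{-\delta},\dots,z_\nu^{\delta},\ \zeta_\nu+\zeta_\nu^{-1}\big),\qquad1\leq\nu\leq R.$$
Its maximal minors vanish modulo $\mathfrak P$. We claim that they do not all vanish in $\bar\Q$.

If they did, then, as the first $2\delta+1$ columns are independent, the lifted points would lie on a curve $F(z)=\zeta+\zeta^{-1}$ over $\bar\Q$. By Theorem \ref{thm:BS} this curve contains a torsion translate of a subtorus. Substituting a monomial parametrisation of this translate shows that $F=\omega z^m+\omega^{-1}z^{-m}$, with $\omega$ a root of unity and $|m|\leq\delta$. The reduction of $F$ agrees with $F_C$ at $R>2\delta$ points, so equals $F_C$. This contradicts Lemma \ref{lem:fibres}(2).

Thus $p$ divides the norm of a non-zero minor. There are $B^{O(\eps)}$ possible minors. Each is an algebraic integer of degree $B^{O(\eps)}$ with all conjugates $O(1)$, so its norm has $B^{O(\eps)}$ prime factors. Hence $\cE_0$ is sparse.
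\end{proof}

\subsection{A normal subgroup}
Let $G_p$ be the normal subgroup of $G$ generated by the $[a]_1$ with $a\in\Lambda_p^\times$. By Lemma \ref{lem:trivial} it acts trivially at all places of degree one with residue characteristic less than $p$. Let $\widetilde\cB_v\subset U(\O_v)$ be the set of points reducing into $\cB_v$.

\begin{proposition}\label{prop:normal}
Every orbit of $G_p$ on $\widetilde\cB_v$ is dense in $\widetilde\cB_v$.
\end{proposition}
\begin{proof}
We first work modulo $p$. Let $O$ be the $G_p$-orbit containing $\Gamma^*$. As $G_p$ is normal, an element of $G$ preserves $O$ as soon as it maps one point of $O$ into $O$. This holds for every $[a]_1$ with $a\in\Lambda^\times$, since these preserve $\Gamma^*$.

Now let $a\in\Lambda_\ell^\times$ for some prime $\ell$. The set $\Gamma^*$ meets all but two fibres of $\pi_2$ over $\F_p$. By Hasse's bound it meets fibres with $p-1$ points and fibres with $p+1$ points. One of these numbers is prime to $\ell$ if $\ell$ is odd, and is $2\bmod4$ if $\ell=2$. Since $Z_2$ is a square, there is in either case a point $\gamma\in\Gamma^*$ with $Z_2(\gamma)$ of order prime to $\ell$. Then $[a]_2$ fixes $\gamma$, so it preserves $O$. The groups $\Lambda_\ell^\times$ generate the image of $\Lambda^\times$ in the permutations of $U(\F_p)$. Hence $O$ is $G$-stable, and $O=\cB_v$.

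By Lemma \ref{lem:fibres}, $\tau_2|_\Gamma$ is a non-constant polynomial of bounded degree. So there is $\gamma\in\Gamma^*$ at which its derivative is non-zero and $\tau_2(\gamma)\neq\pm2$. Let $r\geq1$ and fix a point of $U(\Z/p^r)$ above $\gamma$. Its lifts modulo $p^{r+1}$ form an affine space under the tangent plane $\Theta$ of $U$ at $\gamma$ over $\F_p$. By induction on $r$, it suffices to show that $G_p$ contains elements inducing all translations of this space.

Take $a=1+Nm$ with $m=p^r\in\Z_p$. By Lemma \ref{lem:unipotent}, $[a]_1$ acts modulo $p^{r+1}$ on all points above $\gamma$ as translation by $p^r\xi$. Here $\xi=(Z_1(\gamma)-1)\gamma\in\Theta$ is a non-zero vector tangent to $\Gamma$.

Next take $b\in\Lambda_p^\times$ with $b\not\equiv1\bmod p$, and put $\sigma=[b]_2$. The order of $Z_2(\gamma)$ is prime to $p$, so $\sigma$ fixes $\gamma$. Modulo $p^{r+1}$ it agrees with a polynomial map $[b']_2$ with $b'\in\Z$. Here $b'\equiv b\bmod p$, and $\zeta^{b'}=\zeta\neq\pm1$ for the eigenvalues $\zeta$ of $Z_2(\gamma)$. Differentiating $\pi_2\circ[b']_2=\pi_2$ and $\tau_2\circ[b']_2=\zeta^{b'}+\zeta^{-b'}$ at $\gamma$ gives
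$$d\pi_2(d\sigma\,\xi)=d\pi_2(\xi)\neq0,\qquad d\tau_2(d\sigma\,\xi)=b\,d\tau_2(\xi)\neq0.$$
So $\xi$ and $d\sigma\,\xi$ span $\Theta$. The element $\sigma[a]_1\sigma^{-1}\in G_p$ acts as translation by $p^r\,d\sigma\,\xi$, and this completes the proof.
\end{proof}

\section{Strong approximation}\label{sec:proof}

Fix $p_0\geq\max(3,N,d_0)$ so large that, for $p_v>p_0$, the place $v$ is good and Corollary \ref{cor:large} and Propositions \ref{prop:opening} and \ref{prop:normal} apply. Let $\cE$ consist of $\cE_0$, the primes up to $p_0$, and the primes $p$ such that $p-1$ or $p+1$ has no prime factor greater than $p_0$. There are $(\log B)^{O(1)}$ primes of the last kind up to $B$, so $\cE$ is sparse.

\subsection{Preparations}
The next lemma is where the non-invertible endomorphisms enter.

\begin{lemma}\label{lem:division}
Let $v\notin S$ have degree one with $p=p_v\notin\cE$. Let $Q\in U(\O_v)$ be such that $Z_i(Q)\neq1$, and $Z_i(Q)\bmod p$ has order at most $d_0$. Then there are a prime $p_0<\ell\leq p$, an element $a\in\Lambda_\ell$ and a point $P\in U(\O_v)$ such that $[a]_iP=Q$ and $Z_i(P)\bmod p$ has order greater than $d_0$.
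\end{lemma}
\begin{proof}
Suppose first that the $\pi_i$-fibre of $Q$ is non-degenerate modulo $p$. Then $T_i(Q)(\F_p)$ has order $p\pm1$, which has a prime factor $\ell$ with $p_0<\ell<p$. Let $g\in T_i(Q)(\Z_p)$ have order $\ell$, and put $P=gQ$. Then $Z_i(P)=g^NZ_i(Q)$ has order divisible by $\ell$ modulo $p$. Take $a=1+Nm$ with $m=-1/N\in\Z_\ell$. The order of $Z_i(Q)$ is prime to $\ell$, so $[a]_iP=g^{Nm+1}Z_i(Q)^mQ=Q$.

Suppose now that the fibre is degenerate modulo $p$. By Lemma \ref{lem:unipotent} we have $Z_i(Q)=g^{p^r}$ for some $r$, where $g$ has order $p$ modulo $p$. Take $\ell=p$ and $m=(p^r-1)/N\in\Z_p$, and put $P=g^{-m}Q$. Then $Z_i(P)=g$, and $[1+Nm]_iP=Q$.
\end{proof}

Let $\cV_0=\{v\in\cV:p_v\leq p_0\}$. Put $\Gamma(\O_v)=\Gamma(k_v)\cap U(\O_v)$.

\begin{lemma}\label{lem:small}
There are non-empty open sets $W_v\subset U(\O_v)$ for $v\in\cV_0$ such that every point of $\prod_{v\in\cV_0}W_v$ has the form $[a]_2\gamma$ with $a\in\Lambda^\times$ and $\gamma\in\prod_{v\in\cV_0}\Gamma(\O_v)$.
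\end{lemma}
\begin{proof}
Take $a=1+N\sum_{v\in\cV_0}m_v$ with $m_v\in p_v^r\Z_{p_v}$ and $r$ large. For primes $p\neq p'$, the $p$-part of the order of $\SL_2(\Z_{p'})$ is finite. So $[a]_2$ acts on $U(\O_v)$ as $P\mapsto Z_2(P)^{m_v}P$.

As $\tau_2$ is non-constant on $\Gamma$, there is $\gamma_v\in\Gamma(\O_v)$ with $\tau_2(\gamma_v)\neq\pm2$ and $Z_2(\gamma_v)$ of infinite order. The analytic map $(\gamma,m_v)\mapsto Z_2(\gamma)^{m_v}\gamma$ has non-zero Jacobian at $(\gamma_v,0)$. Indeed, $\Gamma$ is transverse to the fibres of $\pi_2$, and $\log Z_2(\gamma_v)\neq0$. Its image therefore contains a non-empty open set $W_v$.
\end{proof}

For the remaining $v\in\cV$ we put
$$W_v=\widetilde\cB_v\quad\text{if }p_v\in\cE,\qquad W_v=(U\setminus A_1)(\O_v)\quad\text{if }p_v\notin\cE.$$
Note that $\widetilde\cB_v\subset W_v$, since $A_1$ is $G$-stable and disjoint from $\Gamma$.

\subsection{Proof of Theorem \ref{thm:main}}
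For (1), by compactness we may assume that $\cV$ is finite. Let $\Omega$ be the closure of $U(\O_{k,S})$ in $\prod_{v\in\cV}U(\O_v)$. It is stable under all the maps $[a]_i$. By hypothesis (i) and the Chinese remainder theorem, it contains $\prod_{v\in\cV}\Gamma(\O_v)$.

Let $Q=(Q_v)\in\prod_{v\in\cV}W_v$. Call $v\in\cV\setminus\cV_0$ \emph{free} if $Q_v\in\widetilde\cB_v$, and \emph{trapped} otherwise. A trapped place has $p_v\notin\cE$. At such a place, consider the $G$-stable set $W_v\setminus\widetilde\cB_v$. On it $Z_1$ has order at most $d_0$ modulo $p_v$. This follows from Proposition \ref{prop:opening} outside $A_2$, and from Lemma \ref{lem:fibres} on $A_2$. Hence
\begin{equation}\label{eq:trapped}
[a]_1\text{ is the identity on }W_v\setminus\widetilde\cB_v\quad\text{for }a\in\Lambda_\ell,\ \ell>p_0,\ \ell\neq p_v.
\end{equation}
In particular, for such $\ell$ the group $G_\ell$ fixes this set pointwise.

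We claim that $Q\in\Omega$ as soon as the following holds:
\begin{itemize}
\item[$(*)$] some $Q'\in\Omega$ agrees with $Q$ at $\cV_0$ and at the trapped places, and has $Q'_v\in\widetilde\cB_v$ at the free places.
\end{itemize}
To see this, go through the free places in increasing order of $p_v$. By Proposition \ref{prop:normal}, an element of $G_{p_v}$ brings the $v$-coordinate arbitrarily close to $Q_v$. It fixes the coordinates at all smaller places, and by \eqref{eq:trapped} those at the trapped places. It keeps the later free coordinates in the sets $\widetilde\cB_w$. As $\Omega$ is closed, the claim follows.

We now prove that $Q\in\Omega$ by induction on the number of trapped places. Suppose that there are none. Take $a$ and $\gamma$ from Lemma \ref{lem:small} for $(Q_v)_{v\in\cV_0}$, and extend $\gamma$ to the other places by points of $\Gamma(\O_v)$ reducing into $\Gamma^*$. Then $Q'=[a]_2\gamma$ satisfies $(*)$.

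Otherwise, let $v$ be the trapped place with the smallest $p_v$. As $\Omega$ is closed, we may perturb $Q_v$ and assume that $Z_1(Q_v)\neq1$. Lemma \ref{lem:division} with $i=1$ gives $\ell\leq p_v$, an element $a\in\Lambda_\ell$ and a point $P_v$ with $[a]_1P_v=Q_v$. The point $P_v$ is on the same fibre of $\pi_1$ as $Q_v$, so it lies in $W_v$. As $Z_1(P_v)$ has order greater than $d_0$ modulo $p_v$, it lies in $\widetilde\cB_v$.

Put $P_w=Q_w$ for $w\in\cV_0$ and for the trapped $w\neq v$. At a free place $w$, use Corollary \ref{cor:large} to choose $P_w\in\widetilde\cB_w$ whose reduction is fixed by $[a]_1$. The point $P=(P_w)$ has fewer trapped places than $Q$, so $P\in\Omega$. Now $[a]_1$ is trivial at $\cV_0$ by Lemma \ref{lem:trivial}. It fixes the other trapped coordinates by \eqref{eq:trapped}, because $\ell\leq p_v<p_w$. So $Q'=[a]_1P$ satisfies $(*)$. This proves (1) with $A=A_1$.

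For (2), the set $A_1$ is empty by Lemma \ref{lem:fibres}. So $W_v$ has measure $1$ for $p_v\notin\cE$. For the other places it has positive measure, and this measure is $1-O(p_v^{-1/2})$ by Corollary \ref{cor:large}. As $\cE$ is sparse, $\sum_{p\in\cE}p^{-1/2}$ converges. Hence the product of the measures is positive.

For (3), by (1) it remains to treat points $Q\in U(\O_v)$ reducing into $A_1$. We may assume that $Z_2(Q)\neq1$. Since $Z_2=1$ on $A_1$, Lemma \ref{lem:division} with $i=2$ gives $Q=[a]_2P$ for a point $P$ which does not reduce into $A_1$. By (1), $P$ lies in the closure of $U(\O_{k,S})$, and therefore so does $Q$. \qed

\section{Application to Fermat near misses}\label{sec:appl}

In this section $k=\Q$ and $S=\{\infty\}$. The main point is to check that this set is admissible, by writing down units.

\subsection{Proof of Theorem \ref{thm:explicit}}
With $(x,y,z,w)=(u_{11},u_{12},u_{21},u_{22})$, the surface $H_\kappa$ is \eqref{eq:U} for
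$$f=s_1s_2t_1^2+s_1(s_1-\kappa s_2)t_1t_2+s_2^2t_2^2.$$
This form is symmetric in $\bs$ and $\bt$. Its discriminant $\Delta_1=s_1\big(s_1(s_1-\kappa s_2)^2-4s_2^3\big)$ is separable because $\kappa^3\neq27$, so $D$ is smooth.

Put $s=s_1/s_2$ and $t=t_1/t_2$. Let $e_1,e_2,e_3\in D$ be the points $(s,t)=(0,\infty)$, $(\infty,0)$, $(\infty,\infty)$. Then $s$ has divisor $2e_1-e_2-e_3$ and $t$ has divisor $2e_2-e_1-e_3$. So $\cL$ is the class of $e_2-e_1$, and $t/s$ has divisor $3e_2-3e_1$. Hence $h=3$. The line $x=y=0$, $w=1$ gives hypothesis (i).

For (ii), observe that $f(\bs,\cdot)$ is the Hessian covariant, normalised with leading coefficient $c_1^2-c_0c_2$, of the binary cubic
$$c=c_0t_1^3+3c_1t_1^2t_2+3c_2t_1t_2^2+c_3t_2^3,\qquad(c_0,c_1,c_2,c_3)=(-s_1,\,0,\,s_2,\,s_1-\kappa s_2).$$
Let $J$ be the cubic covariant of $c$. It has integer coefficients and bidegree $(3,3)$. Cayley's syzygy \cite[Ch.~24]{Mor} reads $J^2-\Delta_1c^2=4f^3$. When $\Delta_1\neq0$, the forms $\frac12(J\pm c\sqrt{\Delta_1})$ are the cubes of the two linear factors of $f(\bs,\cdot)$. Hence $\frac12(J+cM)$ is a unit of weight $\pm3$ for $\pi_1$. Its trace $J$ is a polynomial in the $u_{ij}$ over $\Z$. By symmetry the same holds for $\pi_2$. Theorem \ref{thm:main} now applies with $\cV$ the set of all primes. \qed

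\subsection{Geometry of the near miss surface}
Let $U$ be the surface \eqref{eq:U} for
\begin{equation}\label{eq:f}
f=(s_1^2-2s_1s_2-s_2^2)(t_1^2+t_2^2)-2(s_1^2+s_2^2)t_1t_2.
\end{equation}

\begin{lemma}\label{lem:example}
The surface $U$ is a Poncelet surface of period $2$ satisfying the hypotheses of Theorem \ref{thm:main}. The set $A_1$ is given by $s_1^2+2s_1s_2-s_2^2=0$.
\end{lemma}
\begin{proof}
The discriminant $\Delta_1=16s_1s_2(s_1^2-s_2^2)$ is separable. On $D$, the equation $f=0$ identifies a function of degree $2$ of $[\bs]$ with a function of degree $2$ of $[\bt]$. So $h=2$. The line $\bs=(1,0)$, $t_1-t_2=1$ gives hypothesis (i).

Consider the matrices
$$\iota_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\iota_2=\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},$$
of determinants $-n_1=-1$ and $-n_2=-2$. One checks that $f(\bs,\iota_1\bt)=n_1f$ and $f(\iota_2\bs,\bt)=n_2f$. So $\iota_i$ conjugates the matrix $M$ for $\pi_i$ to $-M$.

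Let $\mathbf e$ denote $\bt$ if $i=1$ and $\bs$ if $i=2$. By \eqref{eq:M}, on $U$ we can write $\iota_i\mathbf e=\eta\mathbf e$, where $\eta=\alpha+\beta M$ is regular and has norm $n_i$. Then $\eta(gP)=g^{-2}\eta(P)$. So $\eta^2/n_i$ is a unit of weight $-4$, with trace $4\alpha^2/n_i-2$. Here $\alpha$ is the value at $(\mathbf e,\iota_i\mathbf e)$ of the symmetric bilinear form attached to the relevant binary form. Both binary forms have even middle coefficient, so $\alpha$ is a polynomial in the $u_{ij}$ over $\Z$. This proves (ii).

If $\bs$ is an eigenvector of $\iota_2$, then $\eta$ is a scalar for $i=2$, and $\tau_2$ is constant on the $\pi_1$-fibre over $[\bs]$. The eigenvectors are the zeros of $s_1^2+2s_1s_2-s_2^2$. By Lemma \ref{lem:fibres}, $A_1$ contains no further fibres.
\end{proof}

Let $V$ be the surface \eqref{eq:Fermat}. For a point of $U$, and with $i=\sqrt{-1}$, put
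\begin{gather*}
y=u_{12}+u_{21},\qquad x=u_{11}-u_{22}-y,\\
\lambda=x-(1+i)y,\qquad\xi=(u_{21}-u_{12})+i(u_{11}+u_{22}),\qquad w=\mathrm{Re}(\lambda\xi).
\end{gather*}
Expanding, one finds
\begin{equation}\label{eq:identities}
\mathrm{Im}(\lambda\xi)=f,\qquad\xi\bar\xi=x^2+2xy+2y^2+4(u_{11}u_{22}-u_{12}u_{21}).
\end{equation}
Also $\lambda\bar\lambda=x^2-2xy+2y^2$. On $U$ we therefore have
$$w^2+1=(x^2-2xy+2y^2)(x^2+2xy+2y^2)=x^4+4y^4.$$
This defines a morphism $\phi:U\to V$ over $\Z$.

\begin{lemma}\label{lem:image}
Let $p$ be odd. Every $(x,y,w)\in V(\Z_p)$ with $x^2-2xy+2y^2\in\Z_p^\times$ lies in $\phi(U(\Z_p))$. On $A_1$ we have $(x^2+2y^2)^2=2$.
\end{lemma}
\begin{proof}
Put $\xi=(w+i)/\lambda\in\Z_p[i]$. As $2$ is invertible, $x$, $y$ and $\xi$ determine $u_{ij}\in\Z_p$. By \eqref{eq:identities} these define a point of $U$.

On $A_1$ we may take $\bs=(\rho,1)$ with $\rho^2=1-2\rho$. Then $(1-\rho)^2=2\rho^2$, and
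\begin{align*}
x^2+2y^2&=4(1-\rho)(t_1^2+t_2^2)+8\rho\,t_1t_2,\\
f&=-4\rho(t_1^2+t_2^2)-4(1-\rho)t_1t_2.
\end{align*}
So $x^2+2y^2=(1-\rho^{-1})f$, and $(1-\rho^{-1})^2=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Fermat}}
Take $\cE$ from Theorem \ref{thm:main} for the form \eqref{eq:f}; it contains $2$. The scheme $V$ is smooth over $\Z[1/2]$, so the given solution lifts to a point of $V(\Z_p)$ for each $p\mid q$.

In case (1), one of the numbers $x^2\pm2xy+2y^2$ is a $p$-adic unit. Using the automorphism $y\mapsto-y$, we may assume that it is $x^2-2xy+2y^2$. The result follows from Lemma \ref{lem:image} and Theorem \ref{thm:main}(3).

In case (2), Lemma \ref{lem:image} lifts the local points to $(U\setminus A_1)(\Z_p)$, and we apply Theorem \ref{thm:main}(1).

In case (3), neither $-1$ nor $2$ is a square modulo any $p\mid q$. So $(x^2+2y^2)^2\not\equiv2\bmod p$. If $(x-y)^2+y^2\equiv0\bmod p$, then $x\equiv y\equiv0$ and $w^2\equiv-1$, which is impossible. Thus we are in case (2). \qed

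\subsection{Proof of Corollary \ref{cor:Fermat}}
Let $\nu=\sqrt[4]n$. The map $(x,y,w)\mapsto(\nu x,\sqrt2\,\nu y,\nu^2w)$ sends $V(\Z)$ to solutions of $x^4+y^4-w^2=n$ in $\O_k$. It is an isomorphism of surfaces over $\O_k[1/2n]$. The primes of $k$ of degree one which lie above no prime of $\cE$ and do not divide $2n$ have density one. At each of them the completion of $\O_k$ is $\Z_p$, and Theorem \ref{thm:Fermat}(1) gives the result. \qed

\end{document}
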